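\documentclass[prd,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Ro}{\mathring R}
\newcommand{\sD}{\mathscr D}
\newcommand{\sC}{\mathscr C}
\newcommand{\sT}{\mathscr T}
\newcommand{\sK}{\mathscr K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\zb}{\bar z}

\begin{document}

\title{All null gravitational waves in generic quadratic metric-affine gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally the vacuum solutions of the generic quadratic metric-affine gravity model in which the curvature, torsion and nonmetricity are null. Parity-odd terms are allowed, the cosmological constant is zero, and no ansatz is made for the metric or the connection. Wherever torsion or nonmetricity is present, the rays are geodesic and have no expansion, shear or twist. The general solution is then determined by 24 massive profiles, which obey Helmholtz equations, and three harmonic profiles. It is a polynomial of degree at most three in these data.
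\end{abstract}

\maketitle

\section{Introduction}

A plane electromagnetic wave is a null field: its algebraic invariants vanish. In general relativity (GR) the same property singles out the vacuum spacetimes of Petrov types III and N. These include plane-fronted Kundt waves, expanding Robinson-Trautman waves and twisting solutions \cite{exact}. In metric-affine gravity (MAG) there are three field strengths: curvature, torsion and nonmetricity \cite{MAG}. We ask for all vacuum solutions in which the three are null.

Many exact waves are known in MAG \cite{Garcia,Vassiliev,Obukhov}; see the review \cite{review}. Waves with a cosmological constant and parity-odd couplings are known in Poincar\'e gauge theory \cite{BCO}, and $pp$-waves were recently found in a cubic MAG model \cite{cubic}. The closest work is that of Jim\'enez-Cano and Obukhov \cite{JCO}. They treated the general parity-even quadratic Lagrangian with a seven-function $pp$-wave ansatz, for which the field equations are linear, and found the graviton and five massive modes. All these constructions prescribe the form of the metric and restrict that of the connection. They leave open whether other null waves exist, and in particular whether torsion and nonmetricity can be carried by spherical or twisting fronts.

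We settle both questions for all couplings outside a proper algebraic subset. This subset is proper both in the parity-even family of \cite{JCO} and in the full family with parity-odd terms. Near each point of an open dense set, a null vacuum solution is shown to be either a vacuum solution of GR or a Kundt wave given by the finite formula (\ref{general}). The latter contains 24 massive profiles, belonging to six fields of spin 1, four of spin 2 and one of spin 3. The field equations are nonlinear on this family.

Several tools come from metric gravity. We use boost weights \cite{align} and the balanced tensors of the theory of vanishing scalar invariants \cite{VSI,OP}. In metric quadratic gravity, the wave operator acting on an aligned null Ricci tensor is known to force the Kundt property \cite{MP,PPPS}, and Sec.~\ref{optics} extends this idea to the coupled MAG equations. The reduction of higher-order metric equations to linear ones on Kundt waves is studied in \cite{GST,almost}.

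Section~\ref{model} presents the model, and Sec.~\ref{waves} defines null waves and sets up a calculus for them. In Sec.~\ref{equations} we reduce the field equations and state the conditions on the couplings. The equations are solved in Sec.~\ref{solving}, and the result is discussed in Sec.~\ref{discussion}. Appendix~\ref{appA} proves that the conditions are generic, and Appendix~\ref{appB} solves the transversality constraints.

\subsection{Notations}

Spacetime is four-dimensional with signature $(+,-,-,-)$, and all fields are smooth. Greek letters are tensor indices, and $A,B=1,2$ label transversal coordinates. The Levi-Civita derivative is $\nabla$, with Riemann tensor $\Ro$, Weyl tensor $\cW$, Einstein tensor $G$ and scalar curvature $\mathring{\mathcal R}$. The Ricci tensor is $\Ro_{\mu\nu\alpha}{}^\mu$. The divergence $\nabla\cdot$ acts on the first index, and $\langle\,,\rangle$ is the full contraction. A map is called \emph{invariant} if it is built from the metric and the Levi-Civita tensor $\varepsilon$ with constant coefficients. We write $X*Y$ for any invariant bilinear expression. ``TT'' means symmetric, traceless and divergence-free.

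\section{MAG: the quadratic model}\label{model}

We use the metric and the distortion $N_{\mu\alpha}{}^\beta=\Gamma_{\mu\alpha}{}^\beta-\mathring\Gamma_{\mu\alpha}{}^\beta$. The field strengths are
\begin{equation}\label{strengths}
T_{\mu\nu\beta}=2N_{[\mu\nu]\beta},\qquad Q_{\mu\alpha\beta}=2N_{\mu(\alpha\beta)},\qquad R=\Ro+dN+N*N,
\end{equation}
where $(dN)_{\mu\nu\alpha\beta}:=2\nabla_{[\mu}N_{\nu]\alpha\beta}$. The pair $(T,Q)$ is algebraically equivalent to $N$. Up to a divergence and an overall factor, the general quadratic Lagrangian without a cosmological term is
\begin{equation}\label{L}
L=-\frac{a_0}2\,\mathring{\mathcal R}+\frac12\langle N,MN\rangle-\frac14\langle R,KR\rangle .
\end{equation}
Here $M$ and $K$ are arbitrary symmetric invariant linear maps. The $N*N$ parts of the terms linear in the curvature are absorbed in $M$. In the parity-even case $M$ has 11 parameters and $K$ has 16, and $(a_0,M,K)$ is a linear reparametrization of the couplings of \cite{JCO}. We assume $a_0\ne0$ and put
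\begin{equation}
\gamma:=-1/a_0,\qquad P:=MN,\qquad
\tau^{\alpha\beta}:=\nabla_\mu\bigl(P^{\mu(\alpha\beta)}+P^{(\alpha|\mu|\beta)}-P^{(\alpha\beta)\mu}\bigr).
\end{equation}

The vacuum equations follow by varying $g$ and $\Gamma$ independently in a holonomic frame. The coframe equation is then implied by a Noether identity \cite{MAG}. Let $\cE$ denote any rank-two tensor of the form $N*N+R*R$. The two variations give
\begin{align}
G&=\gamma\tau+\cE,\label{first}\\
\nabla\cdot(KR)+P&=N*R.\label{second}
\end{align}
The term $\tau$ comes from the variation of $\mathring\Gamma$ inside $N$. Equation (\ref{second}) says that the exterior $\Gamma$-covariant differential of the dual of $KR$ is, up to sign, the dual of $P$. Applying that differential again and using the Ricci identity, we find
\begin{equation}\label{constraint}
\nabla\cdot P=\cE .
\end{equation}

\section{Null waves in MAG}\label{waves}

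Let $(k,n,m,\bar m)$ be a null tetrad. Give $k$, $n$ and $m,\bar m$ the boost weights $-1$, $+1$ and $0$. Each tensor then splits into parts of definite weight. Its \emph{order} is the largest weight present, and the part of that weight is its \emph{leading part}. The order depends only on the direction of $k$ \cite{align}. Invariant linear maps preserve weights, and weights add in products. A tensor is \emph{null} if it has only parts of negative weight.

A \emph{null wave} is a vacuum solution for which $R$, $T$ and $Q$ are null with respect to one smooth null direction $k$. At a point, this is equivalent to the vanishing of all scalar polynomials in $R,T,Q$ without a constant term \cite{Hervik}. Nothing is assumed about their derivatives or about $\Ro$. The waves of \cite{JCO} are null. For a null wave every $\cE$ has order at most $-2$, and so is a multiple of $k_\alpha k_\beta$.

\subsection{Irreducible decomposition}\label{irreps}

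A symmetric spinor with $p$ unprimed and $q$ primed indices has \emph{type} $(p,q)$. The distortion consists of a real part $\chi$ of type $(3,3)$, two complex parts of type $(3,1)$, and four covectors
\begin{equation}
w^1_\beta=N^\mu{}_{\mu\beta},\qquad w^2_\alpha=N^\mu{}_{\alpha\mu},\qquad w^3_\mu=N_{\mu\alpha}{}^\alpha,\qquad w^4_\nu=\varepsilon^{\mu\alpha\beta}{}_\nu N_{\mu\alpha\beta}.
\end{equation}
Here $\chi$ is the totally symmetric traceless part. We collect the $(3,1)$ parts of $N_{[\mu\nu]\alpha}$ and $N_{[\mu|\alpha|\nu]}$ in a column $t=(t_1,t_2)$. By Schur's lemma, $M$ acts on $\chi$ as a number $M_\chi$ and on $t$ as a complex $2\times2$ matrix $M_t$.

The derivative of a spinor $\psi$ of type $(p,q)$ has irreducible parts $\sD\psi$, $\sC\psi$, $\sC^\dagger\psi$, $\sT\psi$, of types $(p-1,q-1)$, $(p+1,q-1)$, $(p-1,q+1)$, $(p+1,q+1)$, respectively \cite{ABB}. We define
\begin{equation}
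\Phi:=\sC^\dagger t\quad\text{(type $(2,2)$, complex)},\qquad f:=\sD t\quad\text{(type $(2,0)$)}.
\end{equation}
In flat space $\partial_\mu\partial_\nu$ contains only the types $(2,2)$ and $(0,0)$. Hence an invariant operator homogeneous of second order between two different types is unique up to a factor. Those from a type with $p,q\ge1$ to itself form a two-dimensional space, spanned by $\Box$ and $\sT\sD$. In particular $\sD\Phi\propto\sC^\dagger f$. The spinor factorization of $\Box$ expresses $\Box t$ through $\sC\Phi$ and $\sT f$ with two nonzero coefficients. In curved space these relations acquire terms $N*\Ro$.

\subsection{Leading parts of derivatives}

Take a dyad $(o,\iota)$ with $k=o\bar o$ and $m=o\bar\iota$. Contracting all indices of $\psi$ with $o+z\iota$ and its conjugate gives a polynomial $\psi=\sum\psi_{ij}z^i\zb^j$, with $i\le p$ and $j\le q$. The term $z^i\zb^j$ has weight $(p+q)/2-i-j$. For example, $k$ corresponds to $z\zb$, and a null distortion has
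\begin{equation}
w^I=y^Ik,\qquad t=t_{30}z^3+t_{21}z^2\zb+t_{31}z^3\zb .
\end{equation}

Let $\kappa,\sigma,\rho$ be the Newman-Penrose coefficients. The $\iota$ components of $\nabla_ko$, $\nabla_mo$, $\nabla_{\bar m}o$ are $-\kappa$, $-\sigma$, $-\rho$ \cite{PR}. By the Leibniz rule, each directional derivative lowers the degree of the polynomial by at most one. The terms of $\nabla_k$, $\nabla_m$, $\nabla_{\bar m}$ that lower a power of $z$ or $\zb$ are, respectively,
\begin{equation}\label{lowering}
\mathsf x=\kappa\partial_z+\bar\kappa\partial_{\zb},\qquad
\mathsf a=\sigma\partial_z+\bar\rho\partial_{\zb},\qquad
\bar{\mathsf a}=\rho\partial_z+\bar\sigma\partial_{\zb}.
\end{equation}
With variables $z',\zb'$ for the derivative index, the gradient is $\nabla_k+\zb'\nabla_m+z'\nabla_{\bar m}+z'\zb'\nabla_n$. Setting $z'=z$ and $\zb'=\zb$ gives $\sT$. The contraction over one unprimed pair is proportional to
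\begin{equation}\label{Kop}
\sK\psi=\partial_z(\nabla_k+\zb'\nabla_m)\psi+(z\partial_z-p)(\nabla_{\bar m}+\zb'\nabla_n)\psi .
\end{equation}
Its irreducible parts are $\sC^\dagger\psi=\sK\psi|_{\zb'=\zb}$ and $\sD\psi$. The conjugate operator $\bar\sK$ contains $\sC$ and $\sD$ in the same way.

If $\kappa=0$, we transport the dyad parallelly along $k$, so that $\nabla_k=D:=k^\mu\partial_\mu$ on components. Then $\nabla$ raises the order by at most one. The weight-raising parts of $\sT$ and $\sK$ are obtained by the replacement
\begin{equation}\label{rule}
(\nabla_k,\nabla_m,\nabla_{\bar m},\nabla_n)\longrightarrow(D,\mathsf a,\bar{\mathsf a},0).
\end{equation}
Up to terms with fewer derivatives, $\Box=2\nabla_k\nabla_n-2\nabla_m\nabla_{\bar m}$. The part of $\Box$ that raises the weight by two is therefore $-2\mathsf a\bar{\mathsf a}$.

We need two algebraic facts.

(I) \emph{If $\kappa\ne0$, then $\mathsf x$ is injective on each space of negative weight.} The kernel of $\mathsf x$ in degree $d$ is spanned by $(\bar\kappa z-\kappa\zb)^d$. This polynomial is allowed only if $d\le\min(p,q)$, whereas negative weight means $d>(p+q)/2$.

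(II) \emph{If $\kappa=0$, $\rho\neq0$ and $\chi\neq0$ has order $-b<0$, then $\Box\chi$ has order exactly $2-b$.} The leading part of $\chi$ is a real homogeneous polynomial of degree $3+b$, and is therefore divisible by $z\zb$. Write $\mathsf a=Y_1+iY_2$ with real constant vector fields on the $z$-plane, not both zero. In suitable real linear coordinates, $\mathsf a\bar{\mathsf a}=Y_1^2+Y_2^2$ is the Laplacian or the square of one partial derivative. In both cases a nonzero real homogeneous polynomial in its kernel is a product of real linear factors. It cannot be divisible by $z\zb$.

\section{Reduced field equations}\label{equations}

\subsection{First-order system}

Write $\Ro=\cW+\mathrm{Ri}(G)$, where $\mathrm{Ri}$ is an invariant linear map. Let $\varpi$ remove the Weyl part, of types $(4,0)$ and $(0,4)$, from a curvature tensor. Define
\begin{equation}\label{H}
\cH(\nabla N):=\bigl(\nabla\cdot P,\ \ \varpi\,dN+\gamma\,\mathrm{Ri}(\tau)\bigr).
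\end{equation}
This is an invariant linear function of $\nabla N$. By (\ref{strengths}), (\ref{first}) and (\ref{constraint}), \emph{$\cH(\nabla N)$ is null for every null wave}. Its three scalar parts therefore vanish:
\begin{equation}\label{S}
\mathsf S\,(\nabla\cdot w)=0 .
\end{equation}
Here $w=(w^I)$ and $\mathsf S$ is a constant $3\times4$ matrix.

\subsection{Second-order system}

The map $K$ sends $\cW$ to a combination of $\cW$ and its dual. The left dual and the double dual of $\Ro$ are divergence-free by the Bianchi identity. Hence $\nabla\cdot(K\Ro)=\nabla\cdot(K'G)$ for an invariant map $K'$, linear in $K$, whose values are antisymmetric in the first two indices. Inserting (\ref{first}) into (\ref{second}) gives
\begin{equation}\label{reduced}
\cO N+MN=\cX,\qquad \cO N:=\nabla\cdot(K\,dN+\gamma K'\tau).
\end{equation}
Here and below $\cX$ stands for terms of the form
\begin{equation}\label{X}
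\cX=N*\nabla N+N*R+N*\Ro+\nabla\cE ,
\end{equation}
with an invariant linear map understood in the last term. In flat space $\partial\cdot\cO N=0$ identically.

\subsection{Generic couplings}

The following conditions concern the constant-coefficient operators $\cH$ and $\cO$ in flat space.

\begin{itemize}
\item[(G1)] $M$ is invertible, and $\Pi(\Box):=\det(1+M^{-1}\cO)$ has degree 48 in $\Box$.

\item[(G2)] If $\xi$ has order at most zero and $\cH(n\otimes\xi)=0$, then $\xi=0$.

\item[(G3)] The $(2,2)$ and $(2,0)$ parts of $\cH=0$ can be solved algebraically for $\sD\chi$, $\Phi$ and $f$ in terms of $\partial w$.

\item[(G4)] There is a $4\times4$ matrix $\mathsf Y$ such that $\Box w-\mathsf Y\,\partial(\partial\cdot w)$ is an invariant linear function of $\partial\cH$. The kernel of $\mathsf S$ is spanned by one vector $c$, and $\mathsf S\mathsf Yc\ne0$.
\end{itemize}

For the last condition, let $w=0$. The $(2,0)$ part of $\partial\cdot P=0$ reads $\lambda f=0$, with a constant row $\lambda$. The $(2,2)$ part expresses $\sD\chi$ through $\Phi$ and $\bar\Phi$, because $M_\chi\neq0$. After this elimination, Sec.~\ref{irreps} shows that the $(3,1)$ parts and the covector parts of $\cO N$ have the forms
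\begin{equation}\label{ABCE}
\sC\Sigma+\sT(\mathsf Cf)\quad\text{and}\quad \mathrm{Re}(\mathsf E\,\sC^\dagger f),\qquad \Sigma:=\mathsf A\Phi+\mathsf B\bar\Phi .
\end{equation}
The complex matrices $\mathsf A,\mathsf B,\mathsf C$ are $2\times2$, and $\mathsf E$ is $4\times2$.

\begin{itemize}
\item[(G5)] The matrix $\mathsf B$ and the real-linear map $x\mapsto\mathsf Ax+\mathsf B\bar x$ are invertible on $\mathbb C^2$. Each of the maps $x\mapsto\mathsf Cx$ and $x\mapsto\mathrm{Re}(\mathsf Ex)$ is injective on $\ker\lambda$.
\end{itemize}

Appendix~\ref{appA} shows that (G1)--(G5) hold outside the zero set of a polynomial in the couplings, and that this polynomial does not vanish identically on the parity-even models. We assume these conditions from now on.

\section{Solving the field equations}\label{solving}

\subsection{Riemannian waves}

Let $N=0$ on an open set. By (\ref{first}), $G$ has order at most $-2$. A rank-two tensor has no weight below $-2$, so only $\cW*\cW$ contributes to $\cE$. The symmetric square of $(4,0)\oplus(0,4)$ contains none of the types $(2,2)$, $(2,0)$, $(0,2)$. Thus $\cE$ is a pure trace, and it vanishes because it is null. We conclude that $G=0$.

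Conversely, a Ricci-flat metric with null $\cW$ satisfies (\ref{first}) by the same argument, and (\ref{second}) by the Bianchi identity. The Riemannian null waves are thus exactly the GR vacua of types III, N and O.

\subsection{The rays are geodesic}

Suppose that $\kappa\neq0$ on an open set where $N$ has a nonzero leading part $N_{-b}$ of weight $-b$. The part of $\nabla N$ of weight $2-b$ is $n\otimes\mathsf xN_{-b}$. If $b=1$ or $2$, this weight is nonnegative, so $\cH(n\otimes\mathsf xN_{-b})=0$. This contradicts (G2) and (I).

If $b=3$, then $N=\phi\,k\otimes k\otimes k$. Equation (\ref{constraint}) makes $M_\chi\phi\,k_{(\alpha}\nabla_kk_{\beta)}$ a multiple of $k_\alpha k_\beta$, which again contradicts $\kappa\ne0$.

Hence $\kappa=0$ wherever $N\ne0$. It follows that $\nabla N$ and $\Ro$ have order at most zero there, and that every expression $\cX$ is null.

\subsection{Absence of expansion, twist and shear}\label{optics}

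Assume $\kappa=0$ and $\rho\neq0$ on an open set. We show that all irreducible parts of $N$ vanish. By continuity it suffices to treat the two cases where $\sigma$ vanishes nowhere or identically.

{\it Covector parts.} By (\ref{S}) and (G4), $\nabla\cdot w=c\,\vartheta$ for a function $\vartheta$. The covectors $\Box w-\mathsf Y\nabla(\nabla\cdot w)$ are combinations of $\nabla\cH$ and $N*\Ro$, so their parts of weight $+1$ vanish. Since $\mathsf a\bar{\mathsf a}(z\zb)=|\rho|^2+|\sigma|^2$, this gives
\begin{equation}\label{yeq}
-2(|\rho|^2+|\sigma|^2)\,y^I=(\mathsf Yc)^I\,D\vartheta .
\end{equation}
Thus $w=(\mathsf Yc)\,yk$ for a single function $y$. Now (\ref{S}) and $\mathsf S\mathsf Yc\ne0$ imply $\nabla\cdot(yk)=0$. Hence $\vartheta=0$, and (\ref{yeq}) yields $w=0$.

{\it Parts of weight $-1$.} By (G3), the tensors $\sD\chi$, $\Phi$ and $f$ are null, and so are all three divergences of $N$. The tensor $\nabla_{[\mu}N_{\nu](\alpha\beta)}$ is null because $R_{\mu\nu(\alpha\beta)}$ is. Taking its divergence and commuting derivatives, we see that $\Box N_{\nu(\alpha\beta)}$ has order at most zero. By (II), $\chi$ has order at most $-2$.

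Next, $\sK t$ is null. The coefficient of $\zb'$ in its part of weight zero is
\begin{equation}
\partial_z\mathsf a\,(t_{30}z^3+t_{21}z^2\zb)=(6\sigma t_{30}+2\bar\rho\,t_{21})z+2\sigma t_{21}\zb=0 .
\end{equation}
Consequently
\begin{equation}\label{t21}
t_{21}=0,\qquad \sigma t_{30}=0 .
\end{equation}

{\it The derivatives $\Phi$ and $f$.} As $\cE$ is symmetric, (\ref{constraint}) gives $\lambda f=0$. Eliminating $\sD\chi$ from (\ref{reduced}) by means of (\ref{constraint}) produces only further terms $\cX$. We obtain
\begin{equation}\label{teq}
\sC\Sigma+\sT(\mathsf Cf)+M_tt=\cX,\qquad \mathrm{Re}(\mathsf E\,\sC^\dagger f)=\cX .
\end{equation}
The second equation and (G5) show that $\sC^\dagger f$ is null. For $f=f_{20}z^2$, the rule (\ref{rule}) gives its part of weight zero as $2(D-\rho)f_{20}z+2\sigma f_{20}\zb$. Therefore
\begin{equation}\label{maxwell}
Df_{20}=\rho f_{20},\qquad \sigma f_{20}=0,
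\end{equation}
and the part of $\sT f$ of weight zero is $3\rho f_{20}z^2$.

Since $\sD\Phi\propto\sC^\dagger f$ up to null terms, $\sD\Sigma$ is null. At weight zero, $\bar\sK\Sigma$ is thus totally symmetric and equals $\sC\Sigma+\frac13(z'-z)\partial_z\sC\Sigma$. Comparing the coefficients of $z'$, we find at this weight
\begin{equation}
\tfrac13\partial_z\sC\Sigma=\partial_{\zb}\bar{\mathsf a}\,(\Sigma_{21}z^2\zb+\Sigma_{12}z\zb^2)
=2(\rho\Sigma_{21}+\bar\sigma\Sigma_{12})z+2\rho\Sigma_{12}\zb .
\end{equation}
Applying $\partial_z$ to the weight-zero part of the first equation in (\ref{teq}) now gives
\begin{equation}\label{Sigma}
\Sigma_{12}=0,\qquad \Sigma_{21}+\mathsf Cf_{20}=0 .
\end{equation}

If $\sigma\ne0$, then $f=0$ by (\ref{maxwell}). So $\Sigma$ has order at most $-2$, and by (G5) the same holds for $\Phi$.

If $\sigma=0$, then $\nabla_k$ and $\nabla_m$ do not lower the power of $z$. As $t$ is divisible by $z^3$, the exact formula (\ref{Kop}) shows that $\Phi$ is divisible by $z^2$. Thus $\Phi_{12}=0$, which gives $\Sigma_{12}=\mathsf B\,\overline{\Phi_{21}}$ and $\Sigma_{21}=\mathsf A\Phi_{21}$. Now (\ref{Sigma}) and (G5) yield first $\Phi_{21}=0$ and then $f=0$.

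In both cases,
\begin{equation}\label{fPhi}
f=0,\qquad \Phi\propto k\otimes k .
\end{equation}

{\it The component $t_{30}$.} This component is removed by the mass term. In view of (\ref{t21}), we may assume $\sigma=0$. Consider the coefficient of $z^3$ in the first equation of (\ref{teq}). It has boost weight $-1$, and spin weight of modulus 2 under rotations of $m$.

For $\sigma=0$, the weight-raising part of $\nabla$ is $D+\rho z'\partial_z+\bar\rho\zb'\partial_{\zb}$, and it preserves spin weight. The part of $N$ of weight $-1$ consists of $t_{30}$ and its conjugate, with spin weights $\pm2$. The weight-zero parts of $\nabla N$ and, by (\ref{strengths}), of $\Ro$ then also have spin weights $\pm2$. At boost weight $-1$, the products $N*\nabla N$ and $N*\Ro$ therefore contain only the spin weights $0,\pm4$. The product $N*R$ has order at most $-2$. Finally, $\Sigma$ and $\cE$ are multiples of $k\otimes k$, so their derivatives have spin weight zero at boost weight $-1$.

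Only $M_tt_{30}=0$ remains, and hence $t_{30}=0$.

{\it The component $t_{31}$.} By (\ref{fPhi}), $\sK t$ has no part of weight $-1$. Its $\zb'$ coefficient gives
\begin{equation}
\partial_z\mathsf a\,(t_{31}z^3\zb)=t_{31}(6\sigma z\zb+3\bar\rho z^2)=0,
\end{equation}
so $t=0$.

{\it The totally symmetric part.} We are left with $N=\chi$. Suppose that it has order $-b$ on an open set, with $b=2$ or $3$. Then $\cE$ has order at most $-b$. For $b=2$ this is already known. For $b=3$, the tensors $\nabla N$ and $G$ have order at most $-2$, so $\cE=\cW*\cW=0$ as in the Riemannian case.

By (\ref{constraint}), $\sD\chi$ has order at most $-b$. By (\ref{X}), $\cX$ has order at most $1-b$. The $(3,3)$ part of (\ref{reduced}) is
\begin{equation}
\zeta\,\Box\chi+\zeta'\,\sT\sD\chi+M_\chi\chi=\cX
\end{equation}
with constants $\zeta,\zeta'$. Condition (G1) implies $\zeta\ne0$: at a timelike momentum, $\cO$ must map onto all 48 components transverse in the first index, including those of spin 3. Hence $\Box\chi$ has order at most $1-b$, which contradicts (II). Thus $N=0$.

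We have shown that $\rho=0$ wherever $N\neq0$. The Ricci term in the Sachs equation vanishes because $\Ro$ has order at most zero. So $D\rho=\rho^2+|\sigma|^2$, and $\sigma=0$ as well. \emph{Wherever a null wave has torsion or nonmetricity, its rays form a Kundt congruence: $\kappa=\rho=\sigma=0$.}

\subsection{Form of the metric and the connection}

For a Kundt congruence, the weight-zero part of $\nabla N$ is $n\otimes DN_{-1}$. Condition (G2) gives $DN_{-1}=0$. Hence $\nabla N$ and $\Ro$ are null.

We now use a known normal form \cite{VSI,CFHP}; see Eqs.~(8) and (20)--(27) of \cite{CFHP}. Suppose that a metric has a Kundt congruence with respect to which its Riemann tensor is null. Then, locally on an open dense set, there are coordinates $(u,v,x^A)$, with the rays along $\partial_v$, in which
\begin{equation}\label{metric}
g=\eta+h,\qquad \eta=2kn-m^Am^A,\qquad h=2W_A\,k\,m^A+(H_0+vH_1)\,k^2 .
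\end{equation}
The functions $W_A,H_0,H_1$ depend on $(u,x^A)$, and from here on
\begin{equation}\label{frame}
k=\Omega\,du,\qquad n=dv,\qquad m^1=dx^1+\epsilon v\,du,\qquad m^2=dx^2,\qquad \Omega=1+\epsilon x^1,
\end{equation}
with $\epsilon=0$ or $1$. For $\epsilon=1$, the coordinates $x^1$ and $v$ of \cite{CFHP} are our $\Omega$ and $\Omega v$. The frame (\ref{frame}) defines the same orders as a null frame of $g$.

The metric $\eta$ is flat. It equals $2\,dU\,dV-dX^AdX^A$ with
\begin{equation}\label{cartesian}
U=u\Omega+\tfrac12\epsilon^2u^2v,\qquad V=v,\qquad X^1=x^1+\epsilon uv,\qquad X^2=x^2 .
\end{equation}
The Cartesian components of the frame depend only on $u$, and obey $\partial_uk=-\epsilon m^1$, $\partial_um^1=-\epsilon n$, $\partial_um^2=\partial_un=0$. On Cartesian components the flat gradient and wave operator are
\begin{equation}\label{box}
\partial=k\otimes e_u+n\otimes\partial_v+m^A\otimes\partial_A,\qquad
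\Box=2e_u\partial_v-\frac{2\epsilon}\Omega\,\partial_1-\Delta,
\end{equation}
where $e_u=\Omega^{-1}(\partial_u-\epsilon v\partial_1)$ and $\Delta=\partial_A\partial_A$.

Consider monomials made of a function of $(u,x^A)$, a power $v^r$, and a tensor product of the forms (\ref{frame}). Let $\cF^j$ be the span of those with
\begin{equation}
(\text{number of factors }k)-(\text{number of factors }n)-r\ \ge\ j .
\end{equation}
This is a coordinate version of the balanced tensors of \cite{VSI,OP}. We have $\cF^i\otimes\cF^j\subset\cF^{i+j}$. Invariant maps and, by (\ref{box}), the gradient $\partial$ preserve each $\cF^j$. A tensor in $\cF^j$ of rank less than $j$ vanishes. The tensors $h$ in (\ref{metric}) are exactly the symmetric rank-two elements of $\cF^1$, so $\nabla$ preserves $\cF^j$ too.

We claim that $N\in\cF^1$. We already know that $N_{-1}\in\cF^1$. Therefore the weight-zero part of $\nabla\nabla N$ is $n\otimes n\otimes\xi$, with $\xi=\partial_v^2N_{-2}$. The gradient of (\ref{constraint}) and Eq.~(\ref{reduced}) show that $\xi$ obeys the flat equations $\partial\cdot P=0$ and $\cO N=0$ with $\partial$ replaced by $n$. Under this replacement $\sC^\dagger$ becomes $\partial_z$, and $\sD$ becomes a multiple of $\partial_z\partial_{\zb}$.

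Having weight $-2$, $\xi$ has no covector parts, so (G5) gives $\sC^\dagger f=0$. The $(3,1)$ parts of $\xi$ are multiples of $z^3\zb$ annihilated by $\partial_z^2\partial_{\zb}$, and they vanish. The $(3,3)$ part is then annihilated by $\partial_z\partial_{\zb}$, and it vanishes as well. Thus $N_{-2}\in\cF^1$.

Write the last part as $N_{-3}=\phi\,k\otimes k\otimes k$. The weight $-1$ parts of $N$ and $R$ are now independent of $v$, so $\cE\in\cF^2$. Equation (\ref{constraint}) gives $M_\chi(\partial_v\phi)\,k\otimes k\in\cF^1$. Hence $\phi$ is at most quadratic in $v$, which proves the claim.

Finally, we may take $h$ to be TT with respect to $\eta$. Its trace vanishes, and its divergence is a $v$-independent multiple of $k$. The shift $v\to v+\theta(u,x^A)$ preserves $\cF^1$ and changes $h$ by $2\partial_{(\alpha}(\theta k_{\beta)})$ plus an element of $\cF^2$. The divergence changes by $\Box(\theta k)=-\Omega^{-1}\Delta(\Omega\theta)\,k$, and is removed by solving a Poisson equation.

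\subsection{Linearized waves}\label{linear}

In this subsection all operators are those of $\eta$. For $(h,N)\in\cF^1$ with $h$ TT, the linearized field equations are
\begin{equation}\label{lineq}
-\tfrac12\Box h=\gamma\tau(N),\qquad (\cO+M)N=0 .
\end{equation}
By Cramer's rule, $\Pi(\Box)N=0$. Since $\Pi(0)=1$, the operator $\Box^{-1}$ acts on such fields as a polynomial in $\Box$.

We may therefore apply the usual spin projections \cite{PS}. They split $N$ into TT tensors of ranks $s=0,1,2,3$, with multiplicities $5,9,5,1$. The splitting and its inverse are polynomial in $\partial$ and $\Box^{-1}$, and so preserve $\cF^1$ on these fields. By counting indices, all projections onto rank $s$ have degrees of the same parity in $\partial$. We normalize them to equal degree by powers of $\Box$. By Schur's lemma, $M^{-1}\cO$ then acts on the rank-$s$ multiplet as $\Box\,\mathsf Z_s$, with a constant real matrix $\mathsf Z_s$.

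On the generalized kernel of $\mathsf Z_s$, the operator $1+\Box\mathsf Z_s$ is invertible and the field vanishes. Let $n_s$ be the dimension of the complementary invariant subspace, and let $\mathsf M_s$ be the inverse of $\mathsf Z_s$ on it. The remaining fields $\varphi_s$ satisfy
\begin{equation}\label{KG}
(\Box+\mathsf M_s)\varphi_s=0 .
\end{equation}
The image of $\cO$ is transverse in the first index. Such tensors contain the spins $0,1,2,3$ with multiplicities $3,6,4,1$, and these numbers bound $n_s$. The degree of $\Pi$ is $\sum(2s+1)n_s$. Thus (G1) means that
\begin{equation}
(n_0,n_1,n_2,n_3)=(3,6,4,1).
\end{equation}
The scalars $\varphi_0$ vanish in $\cF^1$.

The second equation of (\ref{lineq}) implies $\partial\cdot P=0$, whence $\partial_\beta\tau^{\alpha\beta}=\partial_\mu\partial_\nu P^{\mu\nu\alpha}=0$. So $\tau\in\cF^1$ is TT. Denote by $\mathsf U_s$ the differential operators that invert the spin splitting, with $\Box^{-1}$ replaced by $-\mathsf M_s^{-1}$. The general solution of (\ref{lineq}) is
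\begin{equation}\label{linsol}
N_0=\sum_{s=1}^3\mathsf U_s\varphi_s,\qquad h_0=\varphi_g-2\gamma\,\Box^{-1}\tau(N_0),
\end{equation}
where $\varphi_g\in\cF^1$ is TT of rank two and $\Box\varphi_g=0$.

It remains to write down the TT fields. Let $\mathcal L_A$ be the Lie derivatives along the two commuting Killing vectors of $\eta$
\begin{equation}\label{J}
J_A=V\frac{\partial}{\partial X^A}+X^A\frac{\partial}{\partial U}=v\,\partial_A+x^Ae_u .
\end{equation}
Appendix~\ref{appB} shows that the TT tensors of rank $s$ in $\cF^1$ are given, uniquely, by
\begin{equation}\label{TT}
\varphi=\sum_{j=0}^{s-1}\mathcal L_{A_1}\cdots\mathcal L_{A_j}\bigl(\Omega^{-1}F^{A_1\dots A_j}\,k^{s}\bigr),
\end{equation}
with symmetric profiles $F^{A_1\dots A_j}(u,x^A)$. From (\ref{box}) we get $\Box(\Omega^{-1}Fk^s)=-\Omega^{-1}(\Delta F)k^s$, and $\Box$ commutes with $\mathcal L_A$. The equations for $\varphi_s$ and $\varphi_g$ are therefore equivalent to
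\begin{equation}\label{helmholtz}
\Delta F_s^{A_1\dots A_j}=\mathsf M_sF_s^{A_1\dots A_j}\quad(0\le j<s\le3),\qquad \Delta F_g=\Delta F_g^A=0 .
\end{equation}
The dependence on $u$ is arbitrary. A field of spin $s$ has $s(s+1)/2$ profiles, so there are $6\cdot1+4\cdot3+1\cdot6=24$ massive profiles. The matrices $\mathsf M_s$ need not be diagonalizable or have real eigenvalues.

\subsection{General MAG waves}

Let $\Psi=(h,N)\in\cF^1$. Then $g^{-1}=\eta^{-1}-h+h^2$ and $\det g=\det\eta$. Expand the exact equations (\ref{first}) and (\ref{second}) in $\Psi$. A term of degree $j$ lies in $\cF^j$, and the equations have rank at most three. They therefore read exactly
\begin{equation}\label{exact}
\cN_1\Psi+\cN(\Psi)=0,\qquad \cN(\Psi)=\cN_2(\Psi,\Psi)+\cN_3(\Psi,\Psi,\Psi),
\end{equation}
where $\cN_j$ is the symmetric $j$-linear part of the Euler-Lagrange equations of (\ref{L}).

We construct a right inverse $\cG$ of $\cN_1$ on $\cF^2$. Let $x^A$ range over a small closed disc on which $\Omega\ne0$. By (\ref{box}), $\Box-\mu$ acts on the coefficient of $v^r$ as
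\begin{equation}
-\Delta-2\epsilon(r+1)\Omega^{-1}\partial_1-\mu ,
\end{equation}
plus terms that lower $r$. Only finitely many $r$ and complex numbers $\mu$ will occur. On a sufficiently small disc the Dirichlet problems for these operators are uniquely solvable, with smooth dependence on $u$. Solving downwards in $r$ gives a right inverse of $\Box-\mu$ that preserves $\cF^2$ and $\cF^3$. Taking products and real parts, we obtain such right inverses $\Box_R^{-1}$ and $\Pi_R^{-1}$ of $\Box$ and $\Pi(\Box)$.

Let $\mathcal B$ be the adjugate of $1+M^{-1}\cO$; it is an invariant differential operator. For sources $(\mathcal J_1,\mathcal J_2)\in\cF^2$ in the linearizations of (\ref{first}) and (\ref{second}), define $\cG(\mathcal J_1,\mathcal J_2)=(h,N)$ by
\begin{equation}\label{green}
N=\mathcal B\,\Pi_R^{-1}M^{-1}\bigl(\mathcal J_2-\partial\cdot K'\mathcal J_1\bigr),\qquad
h=-2\,\Box_R^{-1}\bigl(\mathcal J_1+\gamma\tau(N)\bigr).
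\end{equation}
A rank-two tensor in $\cF^2$ is automatically TT. Hence no integrability condition arises, and $\cN_1\cG=1$ on $\cF^2$.

Now put $\Psi_0=\Psi+\cG\cN(\Psi)$. Equation (\ref{exact}) is equivalent to $\cN_1\Psi_0=0$, and the metric part of $\Psi_0$ is TT exactly when $h$ is. Changing $\Psi$ by an element of $\cF^j$ changes $\cG\cN(\Psi)$ by an element of $\cF^{j+1}$. Since $\cF^4=0$ in these ranks, the map $\Psi\mapsto\Psi_0$ is a bijection of $\cF^1$. Two iterations give its inverse:
\begin{equation}\label{general}
\Psi=\Psi_0-\cG\cN_2(\Psi_0,\Psi_0)
+\cG\Bigl[2\,\cN_2\bigl(\Psi_0,\cG\cN_2(\Psi_0,\Psi_0)\bigr)-\cN_3(\Psi_0,\Psi_0,\Psi_0)\Bigr].
\end{equation}
For any $\Psi\in\cF^1$ the field strengths lie in $\cF^1$ and are null. This completes the proof of the following result.

\medskip
\noindent{\bf Theorem.} {\it Let $a_0\neq0$ and let (G1)--(G5) hold, as they do for generic couplings with or without parity-odd terms. Near each point of an open dense set, a null wave is one of the following:

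(i) a Ricci-flat metric of Petrov type III, N or O with its Levi-Civita connection;

(ii) a Kundt wave $g=\eta+h$, $\Gamma=\mathring\Gamma+N$, with $\epsilon=0$ or $1$, where $(h,N)$ is given by (\ref{general}) and $\Psi_0=(h_0,N_0)$ is given by (\ref{linsol}) and (\ref{TT}), with profiles satisfying (\ref{helmholtz}).

Conversely, every geometry in (i), and every choice of profiles in (ii), gives an exact null wave. For fixed coordinates and a fixed $\cG$, the profiles are unique.}

\section{Discussion and conclusions}\label{discussion}

The theorem replaces an ansatz by a classification. In the generic model, an expanding or twisting null wave is necessarily a solution of GR. Every null wave with torsion or nonmetricity is plane-fronted. All covariant derivatives of its field strengths lie in $\cF^1$, so its differential scalar invariants vanish together with the algebraic ones.

The ansatz of \cite{JCO} lies in the subspace $\cF^2$ with $\epsilon=0$. There $\cN(\Psi)=0$, which explains why the equations of that paper are linear. The whole of this subspace has seven massive profiles, compared with the five massive modes of \cite{JCO}. The other seventeen profiles enter the nonlinear terms of (\ref{general}). They include the six spin-1 profiles, which carry the covector parts of torsion and nonmetricity that vanish in \cite{JCO}.

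The spin-3 field provides a check. For a TT distortion $N=\chi$ one has $T=0$ and $Q=2\chi$. In the notation of \cite{JCO}, the quadratic Lagrangian is then $\frac12(a_0-4b_1)\langle\chi,\chi\rangle-\frac14\ell_\rho^2z_1\langle d\chi,d\chi\rangle$, so
\begin{equation}
\mathsf M_3=\frac{a_0-4b_1}{\ell_\rho^2z_1}.
\end{equation}
This agrees with the equation for the variable $\overline{\mathcal X}_2$ in \cite{JCO}. Keeping only the profiles $F_3$ and $F_3^A$, with $\epsilon=0$, we get the exact wave
\begin{equation}
g=\eta,\qquad N=3F_3^A\,dx^A\,du^2+\bigl(F_3+x^A\partial_uF_3^A+v\,\partial_AF_3^A\bigr)du^3 ,
\end{equation}
where products are symmetrized. It belongs to the ansatz of \cite{JCO} only when the last bracket vanishes.

Some condition on the couplings is necessary. For the pure Hilbert Lagrangian, $M$ is singular. By projective invariance one may then add $N_{\mu\alpha\beta}=g_{\alpha\beta}\,\partial_\mu u$ to a type N Robinson-Trautman vacuum with retarded time $u$. The result is an expanding null wave with torsion and nonmetricity. The construction (\ref{general}) itself needs only $a_0\ne0$ and an invertible $M$, with possibly smaller numbers $n_s$.

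The classification is local, and we have not divided out the residual coordinate freedom. Case (i) is reduced to GR, whose twisting type III and N vacua are not all known explicitly. Completeness is not claimed for couplings that violate (G1)--(G5), such as those of the purely curvature-squared models. These models, and the classification with a cosmological constant, are not treated here.

\appendix

\section{Genericity of the conditions}\label{appA}

Each requirement in (G1)--(G5) follows from the nonvanishing of minors, or of a leading coefficient, that are rational in $(\gamma,M,K)$. For $\mathsf Y$ this is explained below. It suffices to verify each requirement at one parity-even point, and different points may be used for different requirements. After clearing denominators, the product of these functions is the polynomial announced in Sec.~\ref{equations}. Since $\cH$ and $\cO$ are polynomial in $\gamma$, we may test at $\gamma=0$.

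\subsection{Conditions (G2)--(G4)}

Choose $\langle N,MN\rangle=\langle N,N\rangle+\langle w^1,w^1\rangle+\langle w^2,w^2\rangle$. Then $\cH=0$ says that $dN$ is a Weyl tensor and that
\begin{equation}\label{sample}
\partial^\mu N_{\mu\alpha\beta}+\partial_\alpha w^1_\beta+\partial_\beta w^2_\alpha=0 .
\end{equation}

For (G2), the Weyl tensor $2n_{[\mu}\xi_{\nu]\alpha\beta}$ is annihilated by exterior multiplication with $n$. It is thus of type N along $n$, with pure weight $+2$. Its order is at most $1$, so it vanishes. Hence $\xi=n\otimes\omega$ with $\omega$ null. The traces of $\xi$ are $w^1_\beta=n^\alpha\omega_{\alpha\beta}$ and $w^2_\alpha=\omega_{\alpha\beta}n^\beta$. Equation (\ref{sample}) becomes $n_\alpha w^1_\beta+n_\beta w^2_\alpha=0$, so both traces are multiples of $n$. Having order at most zero, they vanish. Then $\omega$ contains no factor $k$, and being null it is zero.

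For (G3), let $w=0$. Equation (\ref{sample}) and the two Ricci-type traces of $dN$ show that all three divergences of $N$ vanish. In particular $\sD\chi=0$. The cyclic identity for $dN$ shows that the vector-valued 2-forms $N_{[\mu\nu]\alpha}$ and $N_{[\mu|\alpha|\nu]}$ are closed. They are also coclosed, which in spinor form gives $\sK t=0$. Hence $\Phi=f=0$.

For (G4), the three scalar equations are
\begin{equation}
\partial\cdot(w^1+w^2+w^3)=0,\qquad \partial\cdot(w^1-w^2)=0,\qquad \partial\cdot w^4=0,
\end{equation}
so $c=(1,1,-2,0)$. The divergence of a Weyl tensor has no covector part. Adding $\partial\cdot dN$ to the gradient of (\ref{sample}), we see that the covector parts of $\Box N_{\nu\alpha\beta}+\partial_\nu(\partial_\alpha w^1_\beta+\partial_\beta w^2_\alpha)$ vanish:
\begin{equation}\label{boxw}
2\Box w^1=-\partial(\partial\cdot w^2),\quad 2\Box w^2=-\partial(\partial\cdot w^1),\quad
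\Box w^3=-\partial(\partial\cdot w^1+\partial\cdot w^2),\quad \Box w^4=0 .
\end{equation}
Thus $\mathsf Yc=(-\frac12,-\frac12,-2,0)$, which is not in $\ker\mathsf S$.

To extend $\mathsf Y$ to other couplings, collect all covector parts of $\partial\cH$. They have the form $\mathsf P\,\Xi-\mathsf Q\,\partial(\partial\cdot w)$, with $\mathsf P,\mathsf Q$ polynomial in the couplings. Here $\Xi$ lists the nine real covectors $\sD\sD\chi$, $\mathrm{Re}\,\sC^\dagger f$, $\mathrm{Im}\,\sC^\dagger f$ and $\Box w$. At the test point, (G3) and (\ref{boxw}) give a left inverse $\mathsf W$ of $\mathsf P$. The last four rows of $(\mathsf W\mathsf P)^{-1}\mathsf W\mathsf Q$ define $\mathsf Y$ as a rational function with the value found above.

\subsection{Conditions (G1) and (G5)}

We take $M=1$ and use three choices of $K$. Injectivity on $\ker\lambda$ is a rank condition, obtained by adjoining $\lambda$ to the map in question.

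First let $K=1$. Then $\cO N=\Box N-\partial(\partial\cdot N)$, so $\Pi=(1+\Box)^{48}$ and (G1) holds. After the elimination of $\sD\chi$, the $(3,1)$ part of $\cO N$ equals $\Box t$ whenever $\lambda f=0$. By Sec.~\ref{irreps}, $\mathsf B=0$, while $\mathsf A$ and the restriction of $\mathsf C$ to $\ker\lambda$ are nonzero multiples of the identity. This verifies the requirements on $x\mapsto\mathsf Ax+\mathsf B\bar x$ and on $\mathsf C$.

Next let $\langle R,KR\rangle$ be the sum of the squares of the symmetric traceless parts of $\varepsilon^{\mu\nu\alpha}{}_\delta R_{\mu\nu\alpha\beta}$ and $\varepsilon^{\mu\nu\beta}{}_\delta R_{\mu\nu\alpha\beta}$. For $R=dN$ and $w=0$, these parts are nonzero multiples of $\Phi_1-\bar\Phi_1$ and $\Phi_2-\bar\Phi_2$. At $\gamma=0$, $\cO N$ is the Euler-Lagrange expression of $-\frac14\langle dN,K\,dN\rangle$. Variation with respect to $t_a$ gives a nonzero multiple of $\sC(\Phi_a-\bar\Phi_a)$. Hence $\mathsf B$ is invertible.

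Finally let $\langle R,KR\rangle=W^{[\nu\alpha]}Z_{[\nu\alpha]}$, where $W_{\nu\alpha}=g^{\mu\beta}R_{\mu\nu[\alpha\beta]}$ and $Z_{\nu\alpha}=g^{\mu\beta}R_{\mu\nu(\alpha\beta)}$. Use the $(3,1)$ parts of $N_{\mu[\alpha\beta]}$ and $N_{\mu(\alpha\beta)}$ as a basis for $t$, and call their divergences $f_-$ and $f_+$. For $w=0$, the condition $\lambda f=0$ means $f_-=0$, and the $(2,0)$ part of $Z_{[\nu\alpha]}$ is a nonzero multiple of $f_+$.

The variations $\delta N_{\mu\alpha\beta}=2g_{\mu[\alpha}q_{\beta]}$ and $\delta N_{\mu\alpha\beta}=\varepsilon_{\mu\alpha\beta\nu}q^\nu$ leave $Z$ unchanged. They change $W_{[\nu\alpha]}$ by nonzero multiples of the curl of $q$ and of its dual. So the covector parts of $\cO N$ contain the divergences of $Z_{[\nu\alpha]}$ and of its dual. These determine $\sC^\dagger f_+$, which verifies the requirement on $\mathsf E$.

\section{Transverse traceless tensors}\label{appB}

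We prove (\ref{TT}). The tensor $\Omega^{-1}Fk^s$ lies in $\cF^s$. Its trace and divergence have smaller rank and therefore vanish. The operators $\mathcal L_A$ preserve the TT property. By (\ref{frame}) and (\ref{J}), they map $\cF^j$ into $\cF^{j-1}$. Thus every expression (\ref{TT}) is TT and lies in $\cF^1$.

The vectors $J_A$ are tangent to the hypersurface $v=0$. There they equal $Y^A\partial_u$, where $Y^A=x^A/\Omega$ are regular transversal coordinates. The pullback of the $j$th term of (\ref{TT}) to this hypersurface is
\begin{equation}
\frac{s!}{(s-j)!}\,\Omega^{s-1}F^{A_1\dots A_j}\,dY^{A_1}\cdots dY^{A_j}\,du^{s-j}
\end{equation}
plus terms with more factors $du$. The pullback of any symmetric tensor in $\cF^1$ is divisible by $du$. Working downwards from $j=s-1$, we can therefore match it by a unique choice of profiles.

It remains to show that a TT tensor $\varphi\in\cF^1$ with zero pullback vanishes. Regard $\varphi$ as a polynomial in $v$ and in the commuting symbols $k,n,m^A$. Its trace and divergence are proportional to
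\begin{equation}
(2\partial_k\partial_n-\partial_{m^A}\partial_{m^A})\varphi,\qquad
(\partial_k\partial_v+\partial_ne_u-\partial_{m^A}\partial_A)\varphi ,
\end{equation}
where $e_u$ also differentiates the frame. Suppose $\varphi\ne0$, and let $\varphi'$ be its part of lowest total degree $r$ in $(v,n)$. Since the pullback vanishes, $r\ge1$.

Every monomial of $\varphi'$ contains $k$, and $\partial_k$ is injective on such polynomials. The trace equation in degree $r-1$ therefore gives $\partial_n\varphi'=0$. The operator $e_u$ does not lower the degree in $(v,n)$, and its degree-preserving part introduces no factor $n$. The divergence equation in degree $r-1$ thus reduces to $\partial_k\partial_v\varphi'=0$, so $\partial_v\varphi'=0$. Then $\varphi'$ depends on neither $v$ nor $n$, which contradicts $r\geq1$.

\end{document}
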